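\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[top=1.5in,bottom=1.5in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\one{\mathbf 1}
\def\K{\mathcal K}
\def\F{\mathcal F}
\newcounter{para}
\newcommand\mypara{\par\medskip\refstepcounter{para}\textbf{\thepara.}\space}

\begin{document}

\title{Level Sets and One Sided Martingale Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted estimates of Chen, Han and Lacey for the operators
$Tf=\sum_I\varepsilon_I\la f,h_{I^+}\ra h_{I^-}$, among them
\[
\|T\|_{L^2(w)\to L^2(w)}\lesssim [w]_{A_2^+}^{1/2}
\max\bigl\{[w]_{A_\infty^+},[w^{-1}]_{A_\infty^-}\bigr\}^{1/2}.
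\]
The dyadic intervals are sorted by the sizes of two averages, and each class is estimated in
unweighted $L^2$. The only theorem we quote is Doob's maximal inequality.
The argument gives both weak and strong type bounds for maximal truncations, for all $1<p<\infty$.
\end{abstract}

\maketitle

\section{One sided transforms and their weights}

This note gives an elementary proof of the sharp weighted inequalities for one sided martingale
transforms found by Chen, Han and Lacey \cite{CHL}.
Write $I^-$ and $I^+$ for the left and right halves of an interval $I$, and $\la f\ra_I$ for the
average of $f$ over $I$. Fix $1<p<\infty$, and let $w\ge0$ and $\sigma=w^{1-p'}$ be locally
integrable. In particular, both are positive almost everywhere. The one sided $A_p$ characteristic is
\[
[w]_{A_p^+}=\sup_I\,\la w\ra_{I^-}\la\sigma\ra_{I^+}^{p-1}.
\]
In terms of the maximal functions $M_\pm f=\sup_I\la|f|\ra_{I^\pm}\one_{I^\mp}$, the
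$A_\infty$ characteristics are
\[
[w]_{A_\infty^+}=\sup_I\frac1{w(I)}\int_I M_-(w\one_I)\,dx,
\qquad
[\sigma]_{A_\infty^-}=\sup_I\frac1{\sigma(I)}\int_I M_+(\sigma\one_I)\,dx.
\]
All three numbers are at least $1$, by Lebesgue differentiation.

Let $h_J=|J|^{-1/2}(\one_{J^+}-\one_{J^-})$. Given signs $\varepsilon_I$ indexed by the dyadic
intervals, the one sided martingale transform and its maximal truncation are
\[
Tf=\sum_I\varepsilon_I\la f,h_{I^+}\ra h_{I^-},
\qquad
T_\sharp f=\sup_{\delta>0}\Bigl|\sum_{|I|>\delta}\varepsilon_I\la f,h_{I^+}\ra h_{I^-}\Bigr|.
\]

\begin{theorem}\label{t:main}
For $1<p<\infty$, with implied constants that depend only on $p$,
\begin{align}
\label{e:weak}
\|T_\sharp\|_{L^p(w)\to L^{p,\infty}(w)}&\lesssim [w]_{A_p^+}^{1/p}\,[w]_{A_\infty^+}^{1/p'},
\\ \label{e:strong}
\|T_\sharp\|_{L^p(w)\to L^p(w)}&\lesssim [w]_{A_p^+}^{1/p}
\bigl([w]_{A_\infty^+}^{1/p'}+[\sigma]_{A_\infty^-}^{1/p}\bigr).
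\end{align}
Both bounds also hold for $T$.
\end{theorem}

The main theorem of \cite{CHL} consists of \eqref{e:weak}, and of \eqref{e:strong} for $T$ and $p=2$.
Its proof there uses the two weight testing theorems of \cite{NTV} and \cite{H+}, a weak $L^1$
bound for adjoints of linearized truncations, the sharp one sided maximal inequality \cite{MT},
and a distributional estimate of John--Nirenberg type modeled on \cite{LPR}.
We need none of these, nor sparse domination, reverse H\"older inequalities or extrapolation.

Our starting point is an unweighted estimate. If $\phi\ge0$ has bounded averages on the right halves
of some intervals, and $\psi\ge0$ has bounded averages on their left halves, then these intervals
contribute to $\int T_\sharp\phi\cdot\psi$ at most a multiple of the measure of their union.
This holds for an \emph{arbitrary} collection of intervals. We may therefore sort intervals by an
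average on $I^+$ and an average on $I^-$, without ever forming an average over $I$, which the
$A_p^+$ condition could not handle. The measures of the resulting level sets are summed in two
ways, once with $A_\infty^+$ and once with $A_p^+$. Both parts of the theorem follow from the
smaller of the two bounds.

\bigskip
One sided weights were introduced by Sawyer \cite{Saw}, and Aimar, Forzani and Mart\'in-Reyes
\cite{AFM} proved qualitative bounds for singular integrals. The two sided model for
Theorem~\ref{t:main} is the work of Hyt\"onen and Lacey \cite{HL}.
The one sided $A_2$ conjecture of \cite{CHL}, for Calder\'on--Zygmund operators, was proved up to a
logarithm by Green, Petrov and Wick \cite{GPW}. It was then settled independently by Lerner
\cite{Ler} and by Wu and Xie \cite{WX}. Lerner combines conjugation by monotone functions, weak
$L^1$ bounds, a sparse recursion and a geometric inequality on intervals. His theorem concerns Dini
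kernels and powers of the $A_p$ characteristic alone, and does not contain the mixed bounds above.
The work closest to ours is \cite[Section 2]{WX}, which proves the mixed strong type bound for a class
of dyadic operators that includes $T$, up to reflection and normalization. That proof goes through
a weak $L^1$ estimate, a corona decomposition, quadratic testing conditions, the mixed maximal
estimates of \cite{MT}, and a bootstrap on the operator norm. We do not reprove the results of these
papers on singular integrals.

Several of our devices are borrowed. Sorting by the size of an average is used for sparse
operators in \cite{LS,DLR}. Lemma~\ref{l:size} is a size estimate of the kind familiar from
time-frequency analysis; compare the treatment of martingale transforms in \cite{TTV}.
Its proof uses a standard Bellman function argument, with essentially the convex function that
also occurs in \cite[Lemma 2.4]{WX}, and the classical duality for increasing processes \cite{Gar}.
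The proof of \eqref{e:strong} uses the parallel stopping intervals of \cite{LSSU}, in the manner
of \cite{Hyt}. What is new is the observation that these suffice, by way of Lemma~\ref{l:level}.

\section{Background}

For a weight $\mu$, put $\la f\ra^\mu_J=\mu(J)^{-1}\int_Jf\,d\mu$, and let
$M_\mu f=\sup_J\la|f|\ra_J^\mu\one_J$, the supremum being over dyadic intervals.
Doob's inequality states that $\|M_\mu f\|_{L^q(\mu)}\le q'\|f\|_{L^q(\mu)}$ for $1<q<\infty$.
Consequently,
\begin{equation}\label{e:Doob}
\sum_{j\in\mathbb Z}2^{jq}\mu(M_\mu f>2^j)\lesssim\|f\|_{L^q(\mu)}^q .
\end{equation}

The letters $\F$ and $\K$ denote finite collections of dyadic intervals. We write $T_\K$ and
$T_{\K,\sharp}$ for the operators above with the sums restricted to $I\in\K$, and we set
\[
\K^-=\bigcup_{I\in\K}I^-,\qquad \K^+=\bigcup_{I\in\K}I^+.
\]

It suffices to prove \eqref{e:weak} and \eqref{e:strong} for $T_{\F,\sharp}$ and $f\ge0$,
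uniformly in $\F$ and the signs. Indeed, on a dyadic interval $J$ the terms with $I^-\supsetneq J$
are constant, and the signs can be chosen to make them all non-negative. The uniform bound then
shows that each truncated series converges absolutely for $f\in L^p(w)$. Hence
$T_\sharp f\le\liminf_nT_{\F_n,\sharp}f$ when $\F_n$ increases to the whole grid, and Fatou's lemma
applies. Finally, $|Tf|\le T_\sharp f$ almost everywhere for bounded, compactly supported $f$,
and such functions are dense in $L^p(w)$.

Here is the unweighted estimate. It is the only place where cancellation is used.

\begin{lemma}\label{l:size}
Let $\phi,\psi\ge0$ be locally integrable and $\alpha,\beta>0$. If $\la\phi\ra_{I^+}\le\alpha$ and
$\la\psi\ra_{I^-}\le\beta$ for all $I\in\K$, then
\[
\int T_{\K,\sharp}\phi\cdot\psi\,dx\le16\,\alpha\beta\min\{|\K^-|,|\K^+|\}.
\]
\end{lemma}

\begin{proof}
We may take $\alpha=1$. Let $\Omega$ be the union of the intervals in $\K$. The maximal ones
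partition $\Omega$, so $|\Omega|\le2|\K^\pm|$.

The function $\Phi(t)=\max\{2-t,0\}^2$ is convex on $[0,\infty)$, with values in $[0,4]$. So the numbers
\[
d_J=|J^-|\Phi(\la\phi\ra_{J^-})+|J^+|\Phi(\la\phi\ra_{J^+})-|J|\Phi(\la\phi\ra_J)
\]
are non-negative, and telescoping gives $\sum_{J\subseteq R}d_J\le4|R|$ for dyadic $R$.
If $\la\phi\ra_J\le1$, all three averages lie in $[0,2]$, where $\Phi$ is a monic quadratic, and so
$d_J=\la\phi,h_J\ra^2$. This applies to $J=I^+$ with $I\in\K$. Therefore
\begin{equation}\label{e:Bessel}
\|T_\K\phi\|_2^2=\sum_{I\in\K}\la\phi,h_{I^+}\ra^2\le4|\Omega|.
\end{equation}
Let $S_n$ be the part of the sum $T_\K\phi$ with $|I|\ge2^{-n}$. It is the conditional expectation
of $T_\K\phi$ on dyadic intervals of length $2^{-n-2}$, and it is supported in $\Omega$.
By Cauchy--Schwarz and Doob's inequality,
\[
\int T_{\K,\sharp}\phi\,dx\le|\Omega|^{1/2}\cdot2\|T_\K\phi\|_2\le4|\Omega|.
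\]

To insert $\psi$, let $m_n=\max_{l\le n}|S_l|$. The increment $m_n-m_{n-1}$ is non-negative. It
vanishes outside the intervals $I^-$ with $I\in\K$ and $|I|=2^{-n}$, and it is constant on each half
of such an $I^-$. On these halves $\psi$ has average at most $2\beta$. Thus
\[
\int(m_n-m_{n-1})\psi\,dx\le2\beta\int(m_n-m_{n-1})\,dx .
\]
Summing over $n$ gives $\int T_{\K,\sharp}\phi\cdot\psi\,dx\le8\beta|\Omega|$, as required.
\end{proof}

\section{The Level Set Lemma}

Abbreviate $A=[w]_{A_p^+}$, $B=[w]_{A_\infty^+}$ and $B'=[\sigma]_{A_\infty^-}$.
Since $\|f\sigma\|_{L^p(w)}=\|f\|_{L^p(\sigma)}$, we apply the operator to $f\sigma$.
For non-negative $f\in L^p(\sigma)$ and $g\in L^{p'}(w)$, define
\[
\Lambda(\K)=\int T_{\K,\sharp}(f\sigma)\,g\,dw .
\]
This is subadditive: $\Lambda(\K\cup\K')\le\Lambda(\K)+\Lambda(\K')$ for disjoint collections.
If $\la f\ra^\sigma_{I^+}=0$ or $\la g\ra^w_{I^-}=0$, then $\Lambda(\{I\})=0$, and we always discard
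such intervals. The averages of $f$ and $g$ along $\K$ are recorded by
\[
u_\K=\max_{I\in\K}\,\la f\ra_{I^+}^\sigma\one_{I^+},
\qquad
v_\K=\max_{I\in\K}\,\la g\ra_{I^-}^w\one_{I^-}.
\]

\begin{lemma}\label{l:level}
For every finite collection $\K$,
\begin{align}
\label{e:L1}
\Lambda(\K)&\lesssim A^{1/p}B^{1/p'}\,\|u_\K\|_{L^p(\sigma)}\,\|v_\K\|_\infty\,w(\K^-)^{1/p'},
\\ \label{e:L2}
\Lambda(\K)&\lesssim A^{1/p}(B')^{1/p}\,\|v_\K\|_{L^{p'}(w)}\,\|u_\K\|_\infty\,\sigma(\K^+)^{1/p}.
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{e:L1}, writing $u=u_\K$ and normalizing $\|v_\K\|_\infty=1$.
For integers $s$ and $b$, let $\K_{s,b}$ consist of those $I\in\K$ with
\[
2^s<\la f\sigma\ra_{I^+}\le2^{s+1},\qquad 2^b<\la w\ra_{I^-}\le2^{b+1}.
\]
For these intervals $\la gw\ra_{I^-}\le\la w\ra_{I^-}\le2^{b+1}$. By subadditivity and Lemma~\ref{l:size},
\begin{equation}\label{e:N}
\Lambda(\K)\lesssim\sum_sN_s,\qquad\text{where}\quad N_s=2^s\sum_b2^b\,|\K_{s,b}^+|.
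\end{equation}
We bound $N_s$ in two ways. Both use the fact that $\sum_{b\,:\,2^b\le y}2^b\le2y$.

\smallskip
\emph{The $A_\infty^+$ bound.}
Let $R$ run over the maximal intervals among the $I^-$, $I\in\K$. They partition $\K^-$.
Suppose that $I\in\K_{s,b}$ and $I^-\subseteq R$. If $I^-\ne R$, then $I\subseteq R$, and
$M_-(w\one_R)>2^b$ on $I^+$. If $I^-=R$, then $|I^+|=|R|$ and $\la w\ra_R>2^b$. Hence
\[
|\K_{s,b}^+|\le\sum_R\Bigl(\bigl|\{x\in R:M_-(w\one_R)>2^b\}\bigr|
+|R|\,\one_{\{\la w\ra_R>2^b\}}\Bigr).
\]
Multiply by $2^{s+b}$ and sum over $b$ to get
\begin{equation}\label{e:first}
N_s\le2^{s+1}\sum_R\Bigl(\int_RM_-(w\one_R)\,dx+w(R)\Bigr)\le4\cdot2^sB\,w(\K^-).
\end{equation}

\emph{The $A_p^+$ bound.}
If $I\in\K_{s,b}$, then on $I^+$ we have $u\ge\la f\ra_{I^+}^\sigma>2^s/\la\sigma\ra_{I^+}$.
Integrating this inequality, and also raising it to the power $p-1$, we find that
\[
2^s|I^+|\le\int_{I^+}u\,d\sigma,
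\qquad\text{and}\qquad
2^b<\frac A{\la\sigma\ra_{I^+}^{p-1}}\le A\,(2^{-s}u)^{p-1}\quad\text{on }I^+.
\]
The set $\K_{s,b}^+$ is a disjoint union of such intervals $I^+$. Therefore
\begin{equation}\label{e:second}
N_s\le\sum_b2^b\int_{\{2^b\le A(2^{-s}u)^{p-1}\}}u\,d\sigma
\le2\cdot2^{-s(p-1)}A\int u^p\,d\sigma .
\end{equation}

Put $X=Bw(\K^-)$ and $Y=A\int u^p\,d\sigma$. By \eqref{e:N}, \eqref{e:first} and \eqref{e:second},
\[
\Lambda(\K)\lesssim\sum_s\min\{2^sX,\,2^{-s(p-1)}Y\}\lesssim X^{1/p'}Y^{1/p},
\]
as one sees by splitting the sum where $2^{sp}=Y/X$. This is \eqref{e:L1}.

The operator entered only through subadditivity and Lemma~\ref{l:size}, and the bound in that lemma
is symmetric in the two halves. So the proof is unchanged when $(f,\sigma,p,I^+,M_+)$ and
$(g,w,p',I^-,M_-)$ trade places. Then $B$ is replaced by $B'$, and $A$ by $A^{p'-1}$, because
$\la\sigma\ra_{I^+}\la w\ra_{I^-}^{p'-1}\le A^{p'-1}$. As $(p'-1)/p'=1/p$, the result is \eqref{e:L2}.
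\end{proof}

\section{Proof of Theorem \ref{t:main}}

Fix a finite collection $\F$, and $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$.

\subsection*{The weak type bound}
Let $E=\{T_{\F,\sharp}(f\sigma)>\lambda\}$, which is a bounded set, and take $g=\one_E$.
For $k\ge0$, let $\K_k$ consist of those $I\in\F$ with $2^{-k-1}<\la g\ra_{I^-}^w\le2^{-k}$.
Summing over the maximal $I^-$ gives $w(\K_k^-)\le2^{k+1}w(E)$. Also $u_{\K_k}\le M_\sigma f$.
By \eqref{e:L1} and Doob's inequality,
\[
\lambda w(E)\le\sum_{k\ge0}\Lambda(\K_k)
\lesssim A^{1/p}B^{1/p'}\sum_{k\ge0}2^{-k}\bigl(2^kw(E)\bigr)^{1/p'}
\lesssim A^{1/p}B^{1/p'}w(E)^{1/p'}.
\]
This proves \eqref{e:weak}.

\subsection*{The strong type bound}
By duality, we must estimate $\Lambda(\F)$ when $g\ge0$ and $\|g\|_{L^{p'}(w)}=1$.
Among the finitely many halves of intervals of $\F$, let $\mathcal P_j$ be the maximal intervals $P$ with
$\la f\ra^\sigma_P>2^j$, and let $\mathcal Q_k$ be the maximal intervals $Q$ with $\la g\ra_Q^w>2^k$.

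For $I\in\F$, let $j(I)$ be the largest $j$ such that $I^+$ lies in a member of $\mathcal P_j$, and call
this member $P_I$. Likewise, let $k(I)$ be the largest $k$ such that $I^-$ lies in a member of
$\mathcal Q_k$, and call this member $Q_I$. By maximality,
\[
\la f\ra_{I^+}^\sigma\le2^{j(I)+1},\qquad\la g\ra_{I^-}^w\le2^{k(I)+1}.
\]
The intervals with $|P_I|\le|Q_I|$ are partitioned into the collections
\[
\K_k=\{I\in\F:\ |P_I|\le|Q_I|,\ k(I)=k\},\qquad k\in\mathbb Z.
\]

A given interval $P$ occurs as $P_I$, with $I\in\K_k$, for at most two values of $k$.
Indeed, at most one $I$ has $I^+=P$. For any other such $I$ we have $I\subseteq P$, so $P$ meets $Q_I$,
and hence $I^-\subset P\subseteq Q_I$. Then $k(I)$ is the largest $k$ for which $P$ lies in a member
of $\mathcal Q_k$, and this depends only on $P$.

Now $u_{\K_k}^p\le\sum2^{(j+1)p}\one_P$, the sum being over the distinct pairs $(j,P)=(j(I),P_I)$ with
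$I\in\K_k$. The members of $\mathcal P_j$ are disjoint subsets of $\{M_\sigma f>2^j\}$. So, by the
previous paragraph and \eqref{e:Doob},
\[
\sum_k\|u_{\K_k}\|_{L^p(\sigma)}^p\le2\sum_j2^{(j+1)p}\sum_{P\in\mathcal P_j}\sigma(P)\lesssim1 .
\]
Moreover, $v_{\K_k}\le2^{k+1}$ and $\K_k^-\subseteq\{M_wg>2^k\}$. Apply \eqref{e:L1}, then H\"older's
inequality and \eqref{e:Doob}:
\[
\sum_k\Lambda(\K_k)\lesssim A^{1/p}B^{1/p'}\sum_k\|u_{\K_k}\|_{L^p(\sigma)}\,
2^kw(M_wg>2^k)^{1/p'}\lesssim A^{1/p}B^{1/p'}.
\]
The intervals with $|Q_I|<|P_I|$ are grouped by the value of $j(I)$. The same argument, with the roles of
$f$ and $g$ exchanged and \eqref{e:L2} in place of \eqref{e:L1}, bounds their contribution by a multiple
of $A^{1/p}(B')^{1/p}$. This proves \eqref{e:strong}. \qed

\section{Complements}

\mypara\label{p:dyadic}
The estimates for $\Lambda$ involve only dyadic intervals, and use no relation between $w$ and $\sigma$.
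So the bounds of Theorem~\ref{t:main} hold for $T_\sharp(\sigma\,\cdot)$ on $L^p(\sigma)$, for any two
positive locally integrable weights, with the constants
\[
A=\sup_I\,\la w\ra_{I^-}\la\sigma\ra_{I^+}^{p-1},
\qquad
B=1+\sup_R\frac1{w(R)}\int_R\sup_{I\subseteq R}\,\la w\ra_{I^-}\one_{I^+}\,dx .
\]
Here $I$ and $R$ are dyadic, and $B'$ is the mirror image of $B$, formed with $\sigma$.

\mypara
When $\sigma=w^{1-p'}$, H\"older's inequality gives
$\la w\ra_{I^-}\le A\la\sigma\ra_{I^+}^{1-p}\le A\la w^{1/2}\ra_{I^+}^2$.
By Doob's inequality in $L^2(dx)$, the constant $B$ of item~\ref{p:dyadic} is at most $1+4A$.
Symmetrically, $B'\le1+4A^{p'-1}$. Thus
\[
\|T_\sharp\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p^+}^{\max\{1,\,1/(p-1)\}},
\]
which for $p=2$ contains the linear bound of \cite{CHL}.

\mypara
The proof also covers the one sided paraproducts $\sum_I\tau_I\la f\ra_{I^+}h_{I^-}$, where
$\sum_{I\subseteq R}|\tau_I|^2\le|R|$ for all dyadic $R$. The form of the coefficients matters only for
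\eqref{e:Bessel}, and for a paraproduct that bound is immediate.

\mypara
The question of a sparse proof is raised in \cite{CHL}. The most obvious candidate,
\[
|\la T\phi,\psi\ra|\lesssim\sum_{I\in\mathcal S}\la\phi\ra_{I^+}\la\psi\ra_{I^-}|I|,
\qquad\phi,\psi\ge0,
\]
with $\mathcal S$ a sparse subset of the dyadic grid of $T$, is false. Let $J_m=[m-1,m)$, let
$2^{\nu(m)}$ be the largest power of $2$ dividing $m$, and put
\[
\phi=\sum_{m=1}^{2^n}L^{-m}\one_{J_m^-},\qquad
\psi=\sum_{m=1}^{2^n}4^{\nu(m)}L^{m+1}\one_{J_m^+}.
\]
The product $\la\phi\ra_{I^+}\la\psi\ra_{I^-}$ vanishes unless $I\subseteq[0,2^n)$ and $|I|\ge2$.
Such an $I$ has an integer midpoint $m$, and $|I^\pm|=2^{\nu(m)}$. As $L\to\infty$, the terms on
$J_{m+1}^-$ and $J_m^+$ dominate, so that
\[
\la\phi\ra_{I^+}\la\psi\ra_{I^-}\to\tfrac14,\qquad
|\la\phi,h_{I^+}\ra\la\psi,h_{I^-}\ra|\to\tfrac18|I|.
\]
With suitable signs $\la T\phi,\psi\ra\to n2^n/8$, while every sparse form is $O(2^n)$.
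This is why our level sets are not assembled into a single sparse family. There is no conflict with
\cite{Ler}, where the averages are not tied to dyadic siblings.

\begin{thebibliography}{99}

\bibitem{AFM} H. Aimar, L. Forzani and F. J. Mart\'in-Reyes,
\emph{On weighted inequalities for singular integrals},
Proc. Amer. Math. Soc. \textbf{125} (1997), 2057--2064.

\bibitem{CHL} W. Chen, R. Han and M. T. Lacey,
\emph{Weighted estimates for one-sided martingale transforms},
Proc. Amer. Math. Soc. \textbf{148} (2020), 235--245; arXiv:1811.01923.

\bibitem{DLR} C. Domingo-Salazar, M. T. Lacey and G. Rey,
\emph{Borderline weak type estimates for singular integrals and square functions},
arXiv:1505.01804.

\bibitem{Gar} A. M. Garsia,
\emph{Martingale Inequalities: Seminar Notes on Recent Progress}, W. A. Benjamin, 1973.

\bibitem{GPW} A. W. Green, L. Petrov and B. D. Wick,
\emph{An $A_2$ theorem for one-sided Calder\'on--Zygmund operators}, arXiv:2511.23313.

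\bibitem{Hyt} T. P. Hyt\"onen,
\emph{The $A_2$ theorem: remarks and complements}, arXiv:1212.3840.

\bibitem{HL} T. P. Hyt\"onen and M. T. Lacey,
\emph{The $A_p$--$A_\infty$ inequality for general Calder\'on--Zygmund operators},
Indiana Univ. Math. J. \textbf{61} (2012).

\bibitem{H+} T. P. Hyt\"onen, M. T. Lacey, H. Martikainen, T. Orponen, M. C. Reguera, E. T. Sawyer
and I. Uriarte-Tuero,
\emph{Weak and strong type estimates for maximal truncations of Calder\'on--Zygmund operators on
$A_p$ weighted spaces}, J. Anal. Math. \textbf{118} (2012), 177--220.

\bibitem{LPR} M. T. Lacey, S. Petermichl and M. C. Reguera,
\emph{Sharp $A_2$ inequality for Haar shift operators}, Math. Ann. \textbf{348} (2010), 127--141.

\bibitem{LSSU} M. T. Lacey, E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero,
\emph{Two weight inequality for the Hilbert transform: a real variable characterization},
arXiv:1201.4319.

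\bibitem{LS} M. T. Lacey and J. Scurry,
\emph{Weighted weak type estimates for square functions}, arXiv:1211.4219.

\bibitem{Ler} A. K. Lerner,
\emph{The one-sided $A_2$ theorem via sparse domination}, arXiv:2612.03762.

\bibitem{MT} F. J. Mart\'in-Reyes and A. de la Torre,
\emph{Sharp weighted bounds for one-sided maximal operators},
Collect. Math. \textbf{66} (2015), 161--174.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg,
\emph{Two weight inequalities for individual Haar multipliers and other well localized operators},
Math. Res. Lett. \textbf{15} (2008), 583--597.

\bibitem{Saw} E. Sawyer,
\emph{Weighted inequalities for the one-sided Hardy--Littlewood maximal functions},
Trans. Amer. Math. Soc. \textbf{297} (1986), 53--61.

\bibitem{TTV} C. Thiele, S. Treil and A. Volberg,
\emph{Weighted martingale multipliers in non-homogeneous setting and outer measure spaces},
arXiv:1411.5345.

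\bibitem{WX} L. Wu and G. Xie,
\emph{Sharp $A_p$ bounds for one-sided Calder\'on--Zygmund operators}, arXiv:2612.10151.

\end{thebibliography}

\end{document}
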